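\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\ver}{\phi^V}

\title{Short Proofs of the Improved Cheeger's Inequalities\\ for Vertex Expansion and Expansion Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kwok, Lau and Lee strengthened Cheeger's inequality in two ways,
\[
\lambda_2=\Omega(\min\{\Psi(G),\phi(G)\})
\quad\text{and}\quad
\lambda_2=\Omega\Big(\frac1k\cdot\phi_k(G)\cdot\phi(G)\Big),
\]
where $\phi$ is the edge expansion, $\Psi$ is the least product of edge expansion and robust vertex expansion, and $\phi_k$ is the $k$-way expansion.
We give short, self-contained proofs of both, including their guarantees for the spectral partitioning algorithm.

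Sort the second eigenvector $x$, and take the index $a$ that maximizes $\sqrt a\cdot x_a$.
Summing the eigenvalue equation over the first $a$ vertices shows, in a few lines, that this one set witnesses the first inequality.
The same choice and a counting argument give the second.
Neither proof uses induction, random walks or the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

We work in the setting of Kwok, Lau and Lee~\cite{KLL}.
The graph $G$ has a vertex set $V$ of size $n\ge2$ and symmetric weights $w_{ij}\ge0$, with $\sum_j w_{ij}=1$ for every $i$.
For disjoint $S,T\subseteq V$, write $w(S,T):=\sum_{i\in S,\,j\in T}w_{ij}$.
Edge expansion is given by
\[
\phi(S):=\frac{w(S,\ol S)}{|S|}
\quad\text{and}\quad
\phi(G):=\min_{0<|S|\le n/2}\phi(S).
\]
The Laplacian $L=I-(w_{ij})$ has eigenvalues $0=\lambda_1\le\lambda_2\le\dots\le\lambda_n$, and Cheeger's inequality~\cite{Che,AM,Alo} says that $\lambda_2\ge\phi(G)^2/2$.
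In~\cite{KLL}, one of the two factors $\phi(G)$ is replaced by an expansion parameter that can be much larger.
The purpose of this paper is to simplify the proofs of those results.

\subsection{Our results}

Fix a nonzero vector $x$, orthogonal to the all-one vector, with $Lx=\lambda_2x$.
Choose its sign so that at most $n/2$ entries are positive, and number the vertices so that $x_1\ge\dots\ge x_n$.
We write $[l,m]$ for $\{l,\dots,m\}$.
The \emph{level sets} of $x$ are the sets $[1,l]$; these are the sets that the spectral partitioning algorithm examines.

\subsubsection{Vertex Expansion}

Let $N_{1/2}(S)$ be the least size of a set $T\subseteq\ol S$ with $w(S,T)\ge\frac12w(S,\ol S)$.
The robust vertex expansion of $S$~\cite{KLM} and its product with the edge expansion are
\[
\ver(S):=\frac{N_{1/2}(S)}{|S|}
\quad\text{and}\quad
\Psi(S):=\phi(S)\cdot\ver(S).
\]
Their minima over $0<|S|\le n/2$ are denoted by $\ver(G)$ and $\Psi(G)$.
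The following is Theorem~1 of~\cite{KLL}, with the added information of which level set to take.

\begin{theorem}\label{t:product}
Let $a$ maximize $\sqrt a\cdot x_a$, and let $S=[1,a]$.
Then $|S|\le n/2$ and $\min\{\Psi(S),\phi(S)\}\le16\lambda_2$.
In particular,
\[
\lambda_2\ge\frac1{16}\min\{\Psi(G),\phi(G)\}.
\]
\end{theorem}

\begin{corollary}\label{c:vertex}
$\lambda_2\ge\frac1{16}\cdot\ver(G)\cdot\phi(G)$.
\end{corollary}

\subsubsection{Expansion Profile}

For $2\le k\le n$, the $k$-way expansion $\phi_k(G)$ is the minimum of $\max_i\phi(S_i)$ over all families of $k$ disjoint nonempty sets $S_1,\dots,S_k$.
For real $\delta\in[1/n,1/2]$, the expansion profile $\phi_\delta(G)$ is the minimum of $\phi(S)$ over $0<|S|\le\delta n$.
The following is Theorem~2 of~\cite{KLL}.

\begin{theorem}\label{t:k-way}
For each $2\le k\le n$, some level set $S$ with $|S|\le n/2$ satisfies $\phi_k(G)\cdot\phi(S)\le144k\lambda_2$.
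In particular,
\[
\lambda_2\ge\frac1{144k}\cdot\phi_k(G)\cdot\phi(G).
\]
\end{theorem}

\begin{corollary}\label{c:small-set}
For $1/n\le\delta\le1/2$, we have $\lambda_2\ge\frac{\delta}{216}\cdot\phi_\delta(G)\cdot\phi(G)$.
\end{corollary}

The arguments in~\cite{KLL} give the constants $32$ and $256$ in place of $16$ and $144$.
That paper also analyzes two local partitioning algorithms, which we do not treat here.

\subsection{Comparisons with Related Work}

\subsubsection{Generalizations of Cheeger's inequality}

The closest work is~\cite{KLL} itself.
There, Theorem~\ref{t:product} is proved by following a jumping sequence of level sets from the first vertex to the median.
An induction shows that each entry along the way stays comparable to the average of the entries before it.
For Theorem~\ref{t:k-way}, the induction is repeated with a constant that changes from step to step.
We remove both inductions.
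We keep two ingredients, and prove them below in the form that we need.
One is the drop lemma~\cite[Lemma~1]{KLL}, which has its origins in the work of Lov\'asz and Kannan~\cite{LK} and of Andersen and Chung~\cite{AC}.
The other is the idea of using $\phi_k$ to count well-separated level sets of comparable expansion~\cite[Lemma~3]{KLL}.

As Trevisan observed (see the appendix of~\cite{KLL}), Theorem~\ref{t:k-way} can also be derived from Theorem~3.5 of Kwok, Lau, Lee, Oveis Gharan and Trevisan~\cite{KLLOT}.
That route constructs $k$ disjointly supported functions of small Rayleigh quotient, and then rounds each of them by Cheeger's argument.

\subsubsection{Analysis of Mixing Time}

The eigenvalue bound in Theorem~\ref{t:product} has a second known proof, through the evolving set process of Morris and Peres~\cite{MP}.
Montenegro~\cite{Mon1,Mon2} compared upper and lower bounds on the rate of convergence to show that the spectral gap is at least the gauge of this process.
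Chan, Kwok and Lau~\cite{CKL} showed that the gauge of a lazy graph is $\Omega(\min\{\Psi(G),\phi(G)\})$.
This proof needs the convergence theorem for evolving sets, a limit in the number of steps, and an estimate of the gauge.
Ours needs none of these, and it identifies the cut.

\subsection{Technical Overview}

We lower the curve $C/\sqrt i$ onto the sorted eigenvector until it first touches, say at the index $a$.
The curve then controls $x$ on both sides of $a$.
On the left, the sum $x_1+\dots+x_a$ is at most $2ax_a$.
On the right, $x$ must fall below $x_a$ at least as quickly as the curve does.
Now $\lambda_2(x_1+\dots+x_a)$ equals the total weighted drop of $x$ along the edges leaving $[1,a]$.
If the vertex expansion is large, then half of these edges (by weight) land far to the right, where the drop is large.
This proves Theorem~\ref{t:product}.

For Theorem~\ref{t:k-way}, we charge the fall from $x_a$ to zero to the cuts between the positions where it occurs.
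The cuts of weight about $\theta$ can be charged only $O(k\lambda_2/(\theta\phi_k))$, and these bounds form a geometric series.

Comparing an eigenfunction with a test function at a point of contact is a classical device, found in Barta's inequality~\cite{Bar} and in Chen's variational formulas for one-dimensional chains~\cite{Chen}.
The square root is familiar from Hardy's inequality and from the mixing bounds in~\cite{LS,MP}.
Our contribution is to apply this comparison to the sorted eigenvector, where it does the work of the inductions in~\cite{KLL}.

\section{Spectral Partitioning}

Write $\lambda:=\lambda_2$.
Since $x$ is nonzero and sums to zero, it has a positive entry.
We may therefore scale $x$ so that $\max_i\sqrt i\cdot x_i=1$.
If $a$ attains this maximum, then
\begin{equation}\label{e:contact}
x_i\le\frac1{\sqrt i}\quad\text{for all }i,
\qquad\text{and}\qquad
x_a=\frac1{\sqrt a}.
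\end{equation}
As $x_a>0$, our choice of sign gives $a\le n/2$.

\subsection{Vertex Expansion}

\subsubsection{Drop Lemma}

\begin{lemma}\label{l:drop}
If $1\le l<m\le n$, then $\;w([1,l],[m,n])\cdot(x_l-x_m)\le2\lambda\sqrt l$.
\end{lemma}

\begin{proof}
Add the equations $\sum_jw_{ij}(x_i-x_j)=\lambda x_i$ for $i\le l$.
The terms with $j\le l$ cancel in pairs, so~\eqref{e:contact} gives
\[
\sum_{i\le l<j}w_{ij}(x_i-x_j)=\lambda\sum_{i\le l}x_i\le\lambda\int_0^l\frac{dt}{\sqrt t}=2\lambda\sqrt l.
\]
Every term on the left is nonnegative, and $x_i-x_j\ge x_l-x_m$ whenever $i\le l$ and $j\ge m$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:product}}

Let $S=[1,a]$ and $N=N_{1/2}(S)$.
We may assume that $\phi(S)>0$, so that $1\le N\le n-a$.
By the minimality of $N$, the $N-1$ vertices after $a$ receive less than half of the weight leaving $S$.
Hence $w(S,[a+N,n])\ge\frac12a\,\phi(S)$.
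Lemma~\ref{l:drop} with $l=a$ and $m=a+N$, together with~\eqref{e:contact}, gives
\[
2\lambda\sqrt a\;\ge\;\frac{a\,\phi(S)}2\Big(\frac1{\sqrt a}-\frac1{\sqrt{a+N}}\Big),
\quad\text{that is,}\quad
\lambda\;\ge\;\frac{\phi(S)}4\Big(1-\frac1{\sqrt{1+\ver(S)}}\Big).
\]
The function $1-1/\sqrt{1+h}$ is concave and increasing, vanishes at $h=0$, and exceeds $\frac14$ at $h=1$.
It is therefore at least $\frac14\min\{h,1\}$, and so $\lambda\ge\frac1{16}\min\{\Psi(S),\phi(S)\}$.
\qed

\medskip
Corollary~\ref{c:vertex} follows because $\ver(G)\le1$.
Indeed, a set $U$ of size $\lfloor n/2\rfloor$ has at most $2|U|$ vertices outside it, and the $|U|$ of them that receive the most weight from $U$ receive at least half of $w(U,\ol U)$.

\subsection{Proof of Theorem~\ref{t:k-way}}

Write $\phi_k:=\phi_k(G)\le1$; we may assume that $\phi_k>0$.
Let $P:=\{l\ge a:x_l>0\}$, which is contained in $[a,\lfloor n/2\rfloor]$.
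For $l\in P$, define
\[
c_l:=w([1,l],[l+1,n])
\quad\text{and}\quad
\Delta_l:=x_l(x_l-x_{l+1})\ge0.
\]
The real intervals from $x_{l+1}$ to $x_l$, for $l\in P$, cover the interval from $0$ to $x_a$.
Thus
\begin{equation}\label{e:total}
\sum_{l\in P}\Delta_l\ge\int_0^{x_a}t\,dt=\frac1{2a}.
\end{equation}

\subsubsection{$k$-way Expansion}

The next lemma limits the share of this sum that comes from cuts of a given weight.

\begin{lemma}\label{l:scale}
For $\theta>0$, let $P_\theta:=\{l\in P:\theta\le c_l<2\theta\}$.
Then
\[
\sum_{l\in P_\theta}\Delta_l\le\frac{36k\lambda}{\theta\phi_k}.
\]
\end{lemma}

\begin{proof}
Let $s=\lceil\theta/2\rceil$.
Cover $P_\theta$ by disjoint blocks of $s$ consecutive integers, starting each block at the smallest element of $P_\theta$ not yet covered.
We show that each block contributes at most $4\lambda/\theta$ to the sum, and that there are at most $9k/\phi_k$ blocks.

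Consider a block starting at $l$.
The vertices of $[l+1,l+s-1]$ have total degree at most $s-1<\theta/2$, while $c_l\ge\theta$.
So $w([1,l],[l+s,n])>\theta/2$, and in particular $l+s\le n$.
By Lemma~\ref{l:drop} and~\eqref{e:contact}, the block contributes at most
\[
x_l(x_l-x_{l+s})\le\frac1{\sqrt l}\cdot\frac{2\lambda\sqrt l}{\theta/2}=\frac{4\lambda}\theta.
\]

Let $q=\lceil8/\phi_k\rceil\le9/\phi_k$, and suppose that there are more than $kq$ blocks.
Let $u_j$ be the start of block number $1+jq$, for $0\le j\le k$.
The $k$ sets $[u_{j-1}+1,u_j]$ are disjoint, and each has size at least $qs\ge4\theta/\phi_k$.
The weight leaving the $j$-th set is at most $c_{u_{j-1}}+c_{u_j}<4\theta$.
So all $k$ sets have expansion less than $\phi_k$, which is impossible.
\end{proof}

\subsubsection{Summation}

Let $S$ have the least expansion among the level sets $[1,l]$ with $l\in P$.
Then $|S|\le n/2$, and we may assume that $\phi(S)>0$.
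Every $l\in P$ has $c_l\ge l\,\phi(S)\ge a\,\phi(S)$, so the sets $P_\theta$ with $\theta=2^ja\,\phi(S)$ and $j\ge0$ partition $P$.
By~\eqref{e:total} and Lemma~\ref{l:scale},
\[
\frac1{2a}\le\sum_{j\ge0}\frac{36k\lambda}{2^ja\,\phi(S)\,\phi_k}=\frac{72k\lambda}{a\,\phi(S)\,\phi_k}.
\]
Hence $\phi_k\cdot\phi(S)\le144k\lambda$, which proves Theorem~\ref{t:k-way}.
\qed

\medskip
For Corollary~\ref{c:small-set}, take $k=\lceil1/\delta\rceil$, so that $2\le k\le n$ and $k\le3/(2\delta)$.
Among any $k$ disjoint sets, one has size at most $\delta n$.
Therefore $\phi_k(G)\ge\phi_\delta(G)$, and Theorem~\ref{t:k-way} gives the stated bound.

\end{document}
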